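# Quasi-exactly solvable quantum systems with irreducibly time-dependent Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Hermitian time-dependent Hamiltonians in one dimension that have a quasi-exactly solvable sector of $sl_2(\mathbb C)$-type with at least three levels. Locally in time, each is a point transform either of a static Hamiltonian or of a member of eight explicit families. On the circle only one family remains. It is cubic in the generators of the Euclidean algebra $E_2$, contains four free functions of time and exists for any number of levels. We prove that, apart from its static cases, it has no Lewis–Riesenfeld invariant that is a differential operator of positive order. We also give its form as a real periodic potential, closed-form solutions for every number of levels under a particular driving, and an elementary three-level system.

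## 1. Introduction

A quasi-exactly solvable (QES) Hamiltonian preserves an explicitly known finite dimensional space of wavefunctions. For the models of Lie algebraic type this space is an $sl_2(\mathbb C)$-module of polynomials, and the static models are classified [1, 2]. In the time-dependent setting such a space reduces the Schrödinger equation to finitely many ordinary differential equations.

Fring and Frith [3] constructed a time-dependent Hermitian QES model of $E_2$-type from a static non-Hermitian one. It depends on the angle only through $\theta+\lambda(t)$ and becomes static in a rotating frame. The earlier sextic oscillator of Finkel and Kamran [4] becomes static after a dilation, see also [5]. Non-autonomous equations with polynomial solutions also occur as quantum Painlevé equations [6], whose elliptic form is the non-stationary Heun equation [7, 8]. There the couplings are complex constants and the time-dependence is prescribed. To our knowledge it has not been determined which *Hermitian* QES systems have a time-dependence that cannot be transformed away. This is the question we answer.

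We consider all Hamiltonians

$$h(t)=JmJ+\tfrac12\{A,J\}+W,\qquad J=-i\partial_\theta,\tag{1.1}$$

on an interval or a circle, with smooth real functions $m>0$, $A$, $W$ of $\theta$ and $t$. We call $h$ QES with $N=n+1$ levels if $i\dot\phi=h\phi$ has $N$ solutions that at each time span a space

$$\psi_0\,\mathcal P_n(z)=\operatorname{span}\{\psi_0,\psi_0z,\dots,\psi_0z^n\}.\tag{1.2}$$

Here $z(\theta,t)$ is a smooth map to the Riemann sphere and the complex functions $\psi_0z^k$ are smooth. For each $t$ we require that $z$ is finite and $\psi_0z_\theta\neq0$ on a dense set. On the circle $z$ and $|\psi_0|$ are periodic. We make no Ansatz for $z$ or $\psi_0$. Any two independent solutions are locally of the form (1.2), so we take $N\geq3$.

A *point transformation* is a real change of variables $\tilde t(t)$, $\tilde\theta(\theta,t)$, together with multiplication of the wavefunction by the square root of the Jacobian and by a phase. For the circle it acts on the covering line. We call $h$ *reducible* if it is a point transform of a static Hamiltonian. A statement holds *locally in time* if it holds near each time of an open dense set. In proving such a statement we may shrink the time interval freely.

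With the $E_2$-generators $J$, $u=\sin\theta$, $v=\cos\theta$, our central example is

$$h_N(t)=JmJ-j(j+1)m+\mu_J(t)J,\qquad m=\mu_0(t)+\mu_u(t)u+\mu_v(t)v,\tag{1.3}$$

where $N=2j+1$ and the real functions $\mu_i$ are restricted only by $m>0$. For even $N$ the wavefunctions are antiperiodic. We prove three statements.

**(A)** *Locally in time, every QES Hamiltonian (1.1) is reducible or, where $z$ is a valid coordinate, a point transform of a member of the eight families in section 2.1. All members of these families are QES.*

**(B)** *Locally in time, every QES Hamiltonian on the circle is reducible or a point transform of a Hamiltonian (1.3). If it is at most quadratic in $J,u,v$, as are all the Hermitian Hamiltonians in [3], it is reducible.*

**(C)** *On a time interval where $(\mu_u,\mu_v)\neq0$, the Hamiltonian $h_N$ has a Lewis–Riesenfeld invariant that is a differential operator of positive order throughout if and only if a rotation and a change of time make it static.*

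At a fixed time the operators are known. For $\mu_J=0$, (1.3) is Slepian's discrete prolate operator [9], in a range where $m$ has no real zeros. The Jacobi, Laguerre and Hermite cases in section 2.1 are the commuting operators of time and band limiting [10, 11]. What is new is that operators of this kind exhaust the irreducible Hermitian QES dynamics, and the proof that their time-dependence on the circle cannot be removed.

The paper is organized as follows. In section 2 we carry out the classification, treating real and complex $z$ separately. In section 3 we study the model (1.3), complete the proof of (B), prove (C) and construct explicit solutions. Section 4 contains our conclusions.

## 2. Classification of Hermitian time-dependent QES Hamiltonians

We first remove $m$ and $A$. Define $\theta(x,t)$ by $\theta_x^2=m$ and set $\psi=e^{iF}\theta_x^{1/2}\phi$. The chain rule gives $i\dot\psi=-\psi_{xx}+V\psi$, with

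$$F_x=\frac{A-\dot\theta}{2\theta_x},\qquad V=W+\frac{(\theta_x^{1/2})_{xx}}{\theta_x^{1/2}}-F_x^2-\dot F.\tag{2.1}$$

Terms in $V$ that depend only on $t$ can be absorbed into a phase and will be dropped. The point transformations that preserve this form are [5]

$$x=\ell(t)\tilde x+x_1(t),\qquad d\tilde t=\frac{dt}{\ell^2},\qquad \tilde V=\ell^2V+\tfrac14\ell^3\ddot\ell\,\tilde x^2+\tfrac12\ell^3\ddot x_1\tilde x.\tag{2.2}$$

In particular, potentials quadratic in $x$ are reducible locally in time.

For $\psi=\psi_0\,p(z,t)$ the Schrödinger equation becomes $i\dot p=Lp$, with a second order operator $L(t)$ that preserves $\mathcal P_n$. Its coefficients are determined by $L1$, $Lz$ and $Lz^2$, so they are polynomials in $z$. The part of $L$ that raises the degree by $d>0$ is $z^d$ times a quadratic in $z\partial_z$. It must annihilate the top $\min(d,N)$ monomials and hence vanishes for $d\geq3$. This leaves nine parameters and the standard form [1, 2]

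$$-L=P\partial_z^2+\Big(B-\frac{n-1}2P'\Big)\partial_z+R,\qquad R=\frac{n(n-1)}{12}P''-\frac n2B'+c,\tag{2.3}$$

with $\deg P\leq4$, $\deg B\leq2$ and complex time-dependent coefficients. Writing $S=\partial_x\log\psi_0$ and comparing coefficients, we obtain

$$z_x^2=P,\qquad 2z_xS=B-\frac n2P'-i\dot z,\qquad V=S_x+S^2+i\partial_t\log\psi_0-R.\tag{2.4}$$

By continuity $z_{xx}=P'/2$ also holds where $z_x=0$. We shrink the time interval until the roots of $P$, including infinity, have constant multiplicities. A time-dependent Möbius transformation of $z$ leaves (1.2) unchanged when $\psi_0$ is multiplied by the $n$-th power of its denominator. It brings $z$ to one of the forms

$$x,\qquad(x-x_0)^2,\qquad e^{\alpha x},\qquad\cosh\alpha(x-x_0),\qquad\wp(x-x_0),\tag{2.5}$$

where $x_0$, $\alpha$ and the periods are smooth complex functions of $t$. Thus $S$ and $V_x$ extend to meromorphic functions of $x$.

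We need two properties of these functions. Let $\Gamma$ be the group of maps $x\mapsto\pm x+b(t)$ that preserve $z$, and let $\Lambda$ be its subgroup of translations. Differentiating $z(\pm x+b,t)=z(x,t)$ and using (2.4) gives

$$S(\pm x+b)=\pm S(x)+\tfrac i2\dot b,\qquad V_x(\pm x+b)=\pm V_x(x)-\tfrac12\ddot b.\tag{2.6}$$

In particular $V_{xx}$ is $\Gamma$-invariant.

Next, (2.4) written for $z$ or for $1/z$ shows that $V_x$ can be singular only at critical points $x_*$ of $z$. These are the centres of the reflections in $\Gamma$. Take the coordinate that is finite at $x_*$ and put $y=x-x_*$. Then (2.4) and (2.6) give

$$S=\frac gy+\frac i2\dot x_*+O(y),\qquad V_x=-\frac{2g(g-1)}{y^3}+\frac{i\dot g}y+O(1).\tag{2.7}$$

We call $g(t)$ the exponent at $x_*$.

The times at which $z$ maps the real $x$-domain into a circle or a line form a closed set. After shrinking, this happens either at all times or at none. We treat the two cases in turn.

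### 2.1 Hamiltonians with a real algebraic variable

In the first case a Möbius transformation makes $z$ real, and hence also $P$. The imaginary part of (2.3) is then of first order. It is a generator of the action of $GL_2(\mathbb R)$ on $\mathcal P_n$ by Möbius transformations and rescalings.

Solve $\dot G=(\operatorname{Im}L)G$ in this group and put $p=G\tilde p$. Then

$$i\partial_t\tilde p=G^{-1}(\operatorname{Re}L)G\,\tilde p.$$

This substitution only redefines $z$ and $\psi_0$, so we may assume that $L$ is real.

The imaginary parts of (2.4) now read

$$2\operatorname{Im}S=-\frac{\dot z}{z_x},\qquad\partial_t|\psi_0|^2-\partial_x\Big(\frac{\dot z}{z_x}|\psi_0|^2\Big)=0.$$

The measure $|\psi_0|^2dx=:w\,|dz|$ is therefore transported along the level lines of $z$. In other words, *the weight $w(z)$ does not depend on time*. The real part of the second equation in (2.4) gives

$$B=P\frac{w'}w+\frac N2P'.\tag{2.8}$$

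Hence $\psi\mapsto w^{1/2}p$ is a point transformation to the Hamiltonian

$$h_w(t)=-w^{-1/2}\partial_z\,P(z,t)\,w\,\partial_z\,w^{-1/2}-R(z,t),\tag{2.9}$$

with $R$ fixed by (2.3) and (2.8).

By a constant real Möbius transformation we can arrange that $\deg P=4$. By (2.8), $w'/w$ is then a rational function that behaves as $-2N/z$ at infinity. Its reduced denominator $\sigma$ is real and time-independent, has degree at least one, and divides $P(\cdot,t)$ for all $t$.

If $\deg\sigma=4$, then $P=f(t)\sigma$. Up to the term $c(t)$, the operator $h_w$ is $f(t)$ times a static one, so the system is reducible. Since $V$ is analytic in $x$, the corresponding transformation (2.2) works on the whole domain.

If $\deg\sigma\leq3$, we move a real root of highest multiplicity to infinity, if there is one, and normalize by an affine map. This gives the Pearson weights below. Here $Q_d(z,t)$ is a real polynomial in $z$ of degree at most $d$.

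| Roots of $\sigma$ | $w$ | $P$ |
|---|---|---|
| three simple real | $\lvert1-z\rvert^\alpha\lvert1+z\rvert^\beta$ | $(1-z^2)Q_1$ |
| one real and a conjugate pair | $(1+z^2)^\alpha e^{\beta\arctan z}$ | $(1+z^2)Q_1$ |
| one double and one simple | $\lvert z\rvert^\alpha e^{-z}$ | $zQ_1$ |
| one triple | $e^{\pm z^2}$ | $Q_1$ |
| two simple real | $\lvert z\rvert^\alpha$ | $zQ_2$ |
| a conjugate pair | $(1+z^2)^{-N}e^{\beta\arctan z}$ | $(1+z^2)Q_2$ |
| one double | $e^{-z}$ | $Q_2$ |
| one simple | $1$ | $Q_3$ |

Conversely, in each row (2.8) defines a polynomial $B$ of degree at most two. Thus (2.9) is QES where $P>0$, for any real constants $\alpha,\beta$ and any time-dependence of $Q_d$.

### 2.2 Hamiltonians with a complex algebraic variable

Suppose now that the values of $z$ never lie on a circle or a line. We show that the system is reducible. As quadratic potentials are reducible, we may assume that $V_{xx}$ is non-constant in $x$ at all times. Since $V$ is real, $V_{xx}$ is invariant under the complex conjugate group $\bar\Gamma$ as well as under $\Gamma$.

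We must have $\bar\Gamma\neq\Gamma$. Otherwise $z(x)$ and $\overline{z(\bar x)}$ would both identify $\mathbb C/\Gamma$ with a sphere with at most two punctures, and so would differ by a Möbius map $M$. For real $x$ the equation $\bar z=M(z)$ would then confine $z$ to a circle or a line.

It follows that

$$\text{if }\bar\Lambda=\Lambda,\text{ then }V_{xx}\text{ has no poles.}\tag{2.10}$$

Indeed, with $x_*$ also $\bar x_*$ would be a pole. The group $\Gamma$ is generated by $\Lambda$ and the reflection in either point, which would give $\bar\Gamma=\Gamma$.

We now go through the list (2.5).

*The polynomial cases.* The function $z=x$ is real. For $z=(x-x_0)^2$, the non-constant rational function $V_{xx}$ has the period $2(x_0-\bar x_0)$, so $x_0$ is real. Both cases are excluded.

*The exponential cases.* Here $V_x$ is a polynomial in $x$ with coefficients rational in $e^{\alpha x}$. Being periodic, $V_{xx}$ is a rational function of $e^{\alpha x}$. Its periods form a cyclic group that is invariant under conjugation. Hence $\alpha^2$ is real and $\bar\Lambda=\Lambda$. This excludes $z=e^{\alpha x}$, for which $\Gamma=\Lambda$.

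For $z=\cosh\alpha(x-x_0)$ we use a dilation to make $\alpha^2=\pm1$. By (2.10) the exponents $g,g'$ at $z=\pm1$ lie in $\{0,1\}$. Equations (2.4) give, for some function $a(t)$,

$$\psi_0\propto e^{i\dot x_0x/2+az}(z-1)^{g/2}(z+1)^{g'/2},$$

$$V=\alpha^2a^2z^2+\big[i\dot a+\alpha^2(g+g'+2n+1)a\big]z-\tfrac12\ddot x_0x.$$

The imaginary number $b=2(x_0-\bar x_0)$ is a period of $V_{xx}$, and $e^{\alpha b}\neq1$ because $\bar\Gamma\neq\Gamma$. Hence the bracket vanishes, $a\neq0$ and $e^{2\alpha b}=1$. It follows that $\alpha$ is real and $\operatorname{Im}x_0$ is constant.

The coefficient of $e^{2\alpha x}$ in $V$ must be real, so $\arg a$ is constant. The vanishing of the bracket, however, makes $\arg a$ grow linearly in time. This case is excluded too.

*The elliptic case.* Now $V_{xx}$ is a non-constant elliptic function and has poles, so $\bar\Lambda\neq\Lambda$ by (2.10). The group $\Lambda'=\Lambda+\bar\Lambda$ consists of periods of $V_{xx}$. All poles lie in $x_0+\Lambda/2$, so $\Lambda\subset\Lambda'\subset\Lambda/2$. Both inclusions are strict, because $\Lambda'$ is invariant under conjugation.

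The set of poles is also invariant under conjugation and therefore cannot be all of $x_0+\Lambda/2$. It is a single coset $x_*+\Lambda'$, which contains $\bar x_*$. Consequently two of the four exponents lie in $\{0,1\}$, and the other two satisfy

$$g(g-1)=g'(g'-1)\in\mathbb R.\tag{2.11}$$

We integrate $S$ around a period parallelogram of $\Lambda$ with positively oriented sides $b_1,b_2$. The residue at the pole of $z$ exceeds the exponent there by $2n$. With (2.6) we find

$$2n+\sum_{\text{four exponents}}g=\frac{b_2\dot b_1-b_1\dot b_2}{4\pi}.\tag{2.12}$$

The right hand side is a nonzero rational multiple of the same expression formed from a real and an imaginary vector of $\Lambda'$. It is therefore purely imaginary, and $\operatorname{Re}(g+g')\leq-2n$. This rules out $g'=1-g$, so (2.11) gives $g'=g$. Since $\operatorname{Re}g\neq\frac12$, it also shows that $g$ is real.

Both sides of (2.12) must then vanish. Thus $g$ is constant, and the lattice changes only by a real scale factor. As $x_*-\bar x_*\in\Lambda'$, a transformation (2.2) makes $\Lambda$ and $x_*$ constant. By (2.6) and (2.7), $V_x$ is then elliptic, odd about $x_*$, and has constant principal parts. It is therefore time-independent. This completes the proof of (A).

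### 2.3 Hamiltonians on the circle

Put $|l\rangle=e^{il\theta}$ and $\mu=(\mu_v-i\mu_u)/2$. The Hamiltonian (1.3) acts as

$$\begin{aligned}h_N|l\rangle={}&\big[\mu_0\big(l^2-j(j+1)\big)+\mu_Jl\big]|l\rangle\\&+\mu(l-j)(l+j+1)|l+1\rangle+\bar\mu(l+j)(l-j-1)|l-1\rangle.\end{aligned}\tag{2.13}$$

It preserves $\mathcal T_N=\operatorname{span}\{|-j\rangle,\dots,|j\rangle\}$ and is therefore QES for all functions $\mu_i$.

Conversely, by the preceding two subsections we need only consider real $z$ with $\deg\sigma\leq3$. A non-constant periodic solution of $z_x^2=P$, $z_{xx}=P'/2$ either winds around the real projective line, on which $P$ then has no zero, or oscillates between two simple zeros of $P$.

*Winding.* Here $\sigma$ has no real root, which selects the sixth row of the table. Put

$$z=\tan(\varphi/2),\qquad\psi_0=\cos^n(\varphi/2)\,\chi.$$

Then $|\chi|^2\propto|\varphi_x|e^{\beta\varphi/2}$, and periodicity forces $\beta=0$. The space (1.2) is $\chi\,\mathcal T_N$ in the angle $\varphi$. Moreover $\varphi_x^2=4Q_2/(1+z^2)$ is a linear combination of $1$, $\sin\varphi$ and $\cos\varphi$.

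*Oscillation.* Since $V$ is smooth, the exponents $g,g'$ at the turning points lie in $\{0,1\}$. The residues of $w'/w$ there are $g-\frac12$ and $g'-\frac12$, so both turning values are simple roots of $\sigma$. The residues sum to $-2N$, so there is a third root. It is real and lies outside the range of $z$. This selects the first row, with $z\in[-1,1]$. Put

$$z=\cos\varphi,\qquad\psi_0=\sin^g(\varphi/2)\cos^{g'}(\varphi/2)\,\chi.$$

Then $\varphi_x^2=Q_1(\cos\varphi,t)>0$ and $|\chi|^2\propto|\varphi_x|$. The space (1.2) is $\chi$ times the even or the odd part of $\mathcal T_{N'}$, with $N'=2n+g+g'+1$.

In both cases division by $\chi$ is a point transformation to the angle $\varphi$. As $L$ is real, the new Hamiltonian has the form $JmJ+W$ with $m=\varphi_x^2$. It differs from $h_N$, respectively $h_{N'}$, with $\mu_J=0$ by a multiplication operator that preserves a finite dimensional space of trigonometric polynomials. Such an operator has an eigenvector in that space and is therefore a constant. This proves the first part of (B).

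## 3. An irreducibly time-dependent $E_2$-system

We now bring (1.3) to the form $-\partial_x^2+V$, assuming $(\mu_u,\mu_v)\neq0$. After a rotation and a change of time we have

$$m=4\omega^2\big(1-k^2\sin^2\tfrac\theta2\big),\qquad\omega=\frac{K(k)}\pi,\qquad0<k(t)<1,$$

where $K$ is the complete elliptic integral. Two free functions remain. One is the new coefficient $\nu(t)$ of $J$, and the other is $s(t)=\pi K(k')/K(k)$, with $k'^2=1-k^2$.

The change of variables is $\theta=2\operatorname{am}(\omega x,k)$. Then $\theta_x=2\omega\operatorname{dn}\omega x$, and $x$ runs over a circle of fixed length $2\pi$. To evaluate (2.1) we use the identity

$$\frac{\partial_s\theta}{\theta_x}=2\frac{\vartheta_x}\vartheta,\qquad\vartheta(x,s)=\sum_{l\in\mathbb Z}e^{-sl^2+ilx},\tag{3.1}$$

which is of the type familiar from the elliptic form of Painlevé VI [7].

To verify it, write the left hand side as $Z_s/Z_x$ with $Z=\operatorname{sn}^2\omega x$, a function with periods $2\pi$ and $2is$. Both sides of (3.1) are odd and $2\pi$-periodic, and both decrease by $2i$ under $x\to x+2is$. The critical values $0,1,\infty$ of $Z$ do not depend on $s$, so each side has at most a simple pole, at $\pi+is$. The difference is an odd elliptic function with at most one simple pole, and hence vanishes.

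It follows that

$$F_x=\frac\nu{4\omega\operatorname{dn}\omega x}-\dot s\,\frac{\vartheta_x}\vartheta.\tag{3.2}$$

For $\nu=0$ we have $F=-\dot s\log\vartheta$, and $\vartheta_s=\vartheta_{xx}$ gives

$$-F_x^2-\dot F=\ddot s\log\vartheta+\dot s^2(\log\vartheta)_{xx}.$$

Up to terms independent of $x$,

$$(\log\vartheta)_{xx}=\frac{\omega^2k'^2}{\operatorname{dn}^2\omega x},\qquad\frac{(\theta_x^{1/2})_{xx}}{\theta_x^{1/2}}=\frac{\omega^2}4\Big(\frac{k'^2}{\operatorname{dn}^2\omega x}-3\operatorname{dn}^2\omega x\Big).$$

We thus obtain the real, smooth and periodic potential

$$V=\omega^2\Big[\big(N^2-\tfrac14\big)k^2\operatorname{sn}^2\omega x+\big(\tfrac14+\dot s^2\big)\frac{k'^2}{\operatorname{dn}^2\omega x}\Big]+\ddot s\log\vartheta(x,s).\tag{3.3}$$

For *any* smooth positive function $s(t)$ it has the $N$-dimensional space of solutions

$$\psi=\theta_x^{1/2}\,\vartheta^{-i\dot s}\sum_{l=-j}^jc_l(t)e^{il\theta},$$

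where the $c_l$ evolve with the Hermitian matrix (2.13). For constant $s$, (3.3) is an associated Lamé potential. For linear $s$ it gives a non-stationary Heun equation [7, 8].

For general $\nu$ the algebraic variable is $z=e^{i\theta}=(\operatorname{cn}\omega x+i\operatorname{sn}\omega x)^2$, with periods $2\pi$ and $4is$. From $\psi_0=e^{iF}\theta_x^{1/2}z^{-j}$ we read off the exponents

$$g=\tfrac12-N\quad\text{at }x=is,\qquad g=\tfrac12-i\dot s+\frac\nu{4\omega^2k'}\quad\text{at }x=\pi+is.\tag{3.4}$$

By (2.7), $V$ always has a pole at $x=is$.

In contrast, a Hamiltonian at most quadratic in $J,u,v$ has $m$ independent of $\theta$, so its potential (2.1) is entire. The transformations (2.2) preserve this property. Such a Hamiltonian can therefore be equivalent to (1.3) only when $\mu_u=\mu_v=0$, in which case it is reducible. This completes the proof of (B).

### 3.1 Lewis–Riesenfeld invariants

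An invariant [12] is a solution of $i\dot I=[h,I]$. By (2.13) the orthogonal projector onto $\mathcal T_N$ is one, but it is an integral operator. If $s$ and $\nu$ are constant, the Hamiltonian is static and is itself an invariant. We show that on an interval where $(\dot s,\dot\nu)\neq0$ no differential operator of positive order is an invariant.

Suppose that $I=\sum_{q=0}^ra_q(x,t)\partial_x^q$ is one, with smooth coefficients and $r\geq1$. With $a_{-1}=a_{r+1}=0$, the invariance condition reads

$$2\partial_xa_{q-1}=-i\dot a_q-\partial_x^2a_q-\sum_{p>q}\binom pq a_p\,\partial_x^{p-q}V,\qquad0\leq q\leq r+1.\tag{3.5}$$

The highest equations give

$$a_r=a(t),\qquad\partial_xa_{r-1}=-\tfrac i2\dot a,\qquad a_{r-2}=-\tfrac r2aV+\text{a polynomial in }x.\tag{3.6}$$

By descending induction in (3.5), each $a_q$ continues analytically in $x$, smoothly in $t$, along any path that avoids the poles of $V_x$. We use this to lower the order of $I$. At each step we shrink the time interval so that the leading coefficient has no zero.

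The order $r=1$ is impossible. Indeed, (3.5) with $q=0$ would then make $V_x$ linear in $x$, although it has a pole at $is$.

*The case $\dot s\neq0$.* Let $b$ be a period of $z$. The map $\psi(x)\mapsto e^{-i\dot bx/2}\psi(x+b)$ replaces $V_x(x)$ by $V_x(x+b)+\ddot b/2$, which equals $V_x(x)$ by (2.6). Hence

$$I_b=\sum_qa_q(x+b,t)\big(\partial_x+\tfrac i2\dot b\big)^q$$

is again an invariant. The difference $I_b-I$ has order at most $r-1$, and by (3.6) its coefficient of $\partial_x^{r-1}$ is

$$\tfrac i2\big(ra\dot b-\dot ab\big).$$

If this vanishes for $b=2\pi$, then $\dot a=0$, and it does not vanish for $b=4is$. So there is an invariant of order exactly $r-1$. Repeating the step leads to order one, a contradiction.

*The case $\dot s\equiv0$, $\dot\nu\neq0$.* The point $x_*=\pi+is$ is now fixed, and its exponent satisfies $\dot g\neq0$ by (3.4). By (2.7), $V$ changes by $-2\pi\dot g$ along a loop around $x_*$.

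Continue $I$ along this loop and subtract $I$. By (3.6) the result is an invariant of order exactly $r-2$, with leading coefficient $\pi ra\dot g$. We may therefore assume $r=2$. Equation (3.5) with $q=0$ then states that

$$-i\partial_t(aV)+a_1V_x$$

is a polynomial in $x$. Its coefficient of $(x-x_*)^{-2}$ is $-ia(2g-1)\dot g$, which cannot vanish on an interval. This contradiction proves (C).

Statement (C) excludes more than point transformations. In the metric picture of [3], a Dyson map $\eta$ to a static Hamiltonian $H$ yields the invariant $\eta H\eta^{-1}$. There it is a second order differential operator, so our model cannot arise in that way. Nor can it be a Darboux transform, of any order, of a static Hermitian Hamiltonian $h_0$. A nonzero differential operator $D$ with $(i\partial_t-h_N)D=D(i\partial_t-h_0)$ would yield the invariant $Dh_0D^\dagger$.

### 3.2 Closed-form solutions for any number of levels

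For general $\mu_i$ the problem reduces to the $N$ linear equations defined by (2.13). We solve them completely for the driving

$$m=\frac{\cosh\kappa t-\cos\theta}{\sinh\kappa t},\qquad\mu_J=0,\qquad\kappa,t>0.\tag{3.7}$$

It is irreducible by section 3.1, since $k'=\tanh(\kappa t/2)$ varies. Set

$$\rho=e^{-\kappa t},\quad\zeta=\rho^2,\quad y=\rho e^{i\theta},\quad\gamma=\frac i{2\kappa},\quad c=-\tfrac12-\gamma,\quad d=\tfrac12-\gamma.$$

Then $m=(y-1)(y-\zeta)/[(\zeta-1)y]$ and $\partial_t=-\kappa(y\partial_y+2\zeta\partial_\zeta)$. The substitution $\phi=\zeta^{jd}y^{-j}\Phi(y,\zeta)$ turns the Schrödinger equation into

$$\begin{aligned}\gamma\zeta(\zeta-1)\Phi_\zeta={}&\gamma^2y(y-1)(y-\zeta)\Phi_{yy}+n\gamma(c+d+\gamma)(y-\zeta)\Phi\\&-\gamma\big[n\gamma(y-1)(y-\zeta)+c\,y(y-\zeta)+d\,y(y-1)\big]\Phi_y.\end{aligned}\tag{3.8}$$

This is the quantum Painlevé VI equation of [6], with the parameters there equal to $\hbar=\gamma$, $a=n\gamma$, $b=0$. Nagoya proved [6, Theorem 1.1] that it is solved by

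$$\Phi=\int\prod_{p<q}(\xi_p-\xi_q)^{2\gamma}\prod_{p=1}^n\xi_p^{-n\gamma-1}(1-\xi_p)^{-c-1}(\zeta-\xi_p)^{-d}(y-\xi_p)\,d\xi_p,\tag{3.9}$$

taken over any twisted cycle of the integrand.

For $l=-j,\dots,j$ we place $j+l$ ordered variables in $(0,\zeta)$ and $j-l$ in $(1,\infty)$. Modulo integers, a cluster of $p$ variables has the scaling exponent

- $-p(n+1-p)\gamma$ at $0$ and at $\infty$,
- $p^2\gamma-p/2$ at $\zeta$ and at $1$,
- $p(p-1)\gamma$ at a collision elsewhere, where $p\geq2$.

None of these is an integer. The domain can therefore be regularized to a twisted cycle, which amounts to analytic continuation in the exponents [13].

Substituting $\xi=\zeta a_p$ in the first group and $\xi=1/b_q$ in the second, we find, up to a constant factor,

$$\begin{aligned}\phi_l=e^{il\theta-i[l^2-j(j+1)]t}\Big\langle&\prod_{p=1}^{j+l}(1-\rho a_pe^{-i\theta})(1-\rho^2a_p)^{\gamma-\frac12}\\&\times\prod_{q=1}^{j-l}(1-\rho b_qe^{i\theta})(1-\rho^2b_q)^{\gamma-\frac12}\prod_{p,q}(1-\rho^2a_pb_q)^{2\gamma}\Big\rangle.\end{aligned}\tag{3.10}$$

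The bracket is the normalized, regularized integral over $a_p\in(0,1)$ with the weight

$$\prod_pa_p^{-n\gamma-1}(1-a_p)^{\gamma-1/2}\prod_{p<q}|a_p-a_q|^{2\gamma},$$

and likewise over the $b_q$. The normalizing constants are Selberg integrals [14]. They are finite and nonzero, since each gamma function in Selberg's formula has an argument that is nonzero and imaginary or has positive real part.

As $t\to\infty$ the bracket tends to $1$ uniformly in $\theta$. Inner products are conserved, so $\langle\phi_l|\phi_{l'}\rangle=2\pi\delta_{ll'}$ at all times. The functions (3.10) are therefore a complete orthogonal set of solutions in the QES sector.

### 3.3 A three-level system with a free driving function

For $N=3$ we can keep a free function and still obtain explicit wavefunctions. Take $m=1+\mu_v(t)v$ and $\mu_J=0$. By (2.13),

$$h_3\,1=-2-2\mu_v\cos\theta,\qquad h_3\cos\theta=-\mu_v-\cos\theta,\qquad h_3\sin\theta=-\sin\theta.$$

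In the basis $(1,\sqrt2\cos\theta)$ the even block is $-\frac32-\frac12\sigma_3-\sqrt2\mu_v\sigma_1$, with Pauli matrices $\sigma_i$.

As in the reverse engineering of two-level systems [15], we prescribe one component of the Bloch vector. Choose any real $f(t)$ with $f^2+\dot f^2<1$ and define

$$r=\sqrt{1-f^2-\dot f^2},\qquad\mu_v=\frac{\ddot f+f}{2\sqrt2\,r},\qquad\alpha=\int^t\Big(\frac12+\frac{\sqrt2\,\mu_vf}{1+r}\Big)dt',$$

subject to $|\mu_v|<1$. Using $\dot r=-2\sqrt2\mu_v\dot f$, one checks by substitution that

$$\phi_+=\frac{e^{3it/2+i\alpha}}{2\sqrt{\pi(1+r)}}\Big[1+r+\sqrt2(f+i\dot f)\cos\theta\Big],$$

$$\phi_-=\frac{e^{3it/2-i\alpha}}{2\sqrt{\pi(1+r)}}\Big[\sqrt2(1+r)\cos\theta-f+i\dot f\Big],\qquad\phi_0=\frac{e^{it}}{\sqrt\pi}\sin\theta$$

are orthonormal solutions. Their expectation values include

$$\langle v\rangle_\pm=\pm\frac f{\sqrt2},\qquad\langle J^2\rangle_\pm=\frac{1\mp r}2,\qquad\langle v\rangle_0=0,\qquad\langle J^2\rangle_0=1.$$

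In the three-level system of [3] the probability densities of the three solutions rotate rigidly. Here those of $\phi_\pm$ change shape. Since $k'^2=(1-|\mu_v|)/(1+|\mu_v|)$, the system is irreducible wherever $\mu_v\dot\mu_v\neq0$.

## 4. Conclusions

We have determined the Hermitian time-dependent QES Hamiltonians of $sl_2$-type in one dimension. Apart from the reducible systems, Hermiticity forces the algebraic variable to be real and the weight to be a fixed Pearson weight. The leading coefficient may then be driven freely.

On the circle this singles out the cubic $E_2$-Hamiltonian (1.3), and it shows that the quadratic class studied in [3] contains no irreducible example. Whenever $s$ or $\nu$ varies, the model has no differential invariant of positive order. It is nevertheless QES for any driving, and its algebraic sector is solved in closed form for the driving (3.7).

The classification is local in time and concerns sectors of the form (1.2). On an interval it classifies formally Hermitian operators, so boundary conditions and normalizability must be examined for each row of the table. Exceptional polynomial spaces, matrix Hamiltonians and algebras of higher rank remain open.
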